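\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\usepackage[british]{babel}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\def \z{\zeta}

\begin{document}
\title[Closedness of four dimensional conformal $C$-spaces]
{A short proof that four dimensional conformal $C$-spaces are locally conformally Cotton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Gover and Nagy showed that a compact Riemannian conformal $C$-space of
dimension $4$ is locally conformally Cotton. We give a short proof which
involves only one half of the Weyl tensor. If $W^{+}$ is not identically zero,
the exact $2$-form obstructing the conclusion turns out to be anti-self-dual,
and so it vanishes by Stokes' theorem. We also recover their theorem on Bach
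flat metrics and show how to dispense with compactness.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $(M^4,g)$ be a Riemannian manifold, with Weyl tensor $W$ and Cotton tensor
$C$. Einstein metrics have $C=0$, and any metric with this property is called
\emph{Cotton}. A rescaling $e^{2u}g$ is Cotton precisely when $\z=du$ solves
\begin{equation}\label{pc}
\iota_{\z}W+C=0 .
\end{equation}
Following \cite{GN}, one calls $g$ a \emph{conformal $C$-space} if \eqref{pc}
has a solution $\z$, closed or not. It is natural to ask whether this really is
weaker than being locally conformally Cotton. Under non-degeneracy hypotheses on
$W$ the question is treated in \cite{KNT,GN,Listing}. Gover and Nagy \cite{GoNa}
removed those hypotheses, and the purpose of this note is to give a simpler
proof of their result.

\begin{teo}[\cite{GoNa}]\label{Main1}
Every compact conformal $C$-space $(M^4,g,\z)$ is locally conformally Cotton.
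More precisely, on each connected component of $M$ either $W\equiv0$ or
$d\z\equiv0$.
\end{teo}

They also showed that the vanishing of the Bach tensor improves the conclusion,
thereby extending, in Riemannian signature, a theorem of Kozameh, Newman and Tod
\cite{KNT}.

\begin{teo}[\cite{GoNa}]\label{Main2}
Every compact Bach flat conformal $C$-space $(M^4,g,\z)$ is locally conformally
Einstein.
\end{teo}

The only earlier proof of Theorem \ref{Main1} known to us is the original one.
It shows that $d\z=0$ wherever $W\neq0$ and then uses unique continuation for
$W$. Most of the effort goes into the regions where one half of $W=W^{+}+W^{-}$
vanishes and the other does not. These are handled through a study of the
algebraic symmetries of Weyl tensors, a reduction to the Einstein-Weyl
equations, and a further differentiation of those equations.

Our observation is that none of this is needed if unique continuation is applied
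to $W^{+}$ on its own. Orient $M$ so that $W^{+}\not\equiv0$. The proof then has
three steps.
\begin{itemize}
\item[(i)] The self-dual part $(d\z)^{+}$ vanishes wherever $W^{+}\neq0$.
\item[(ii)] The set where $W^{+}\neq0$ is dense.
\item[(iii)] Hence $d\z$ is exact and anti-self-dual, and therefore zero.
\end{itemize}
The tensor $W^{-}$ plays no role. Apart from textbook identities, the only
result we quote is Aronszajn's theorem \cite{aro}, which is used in \cite{GoNa}
as well.

The individual steps have precedents. Statement (i) is \cite[Corollary
4.1]{GoNa}, and the idea of differentiating the relation $W^{+}\omega=0$ is
taken from there. We prove (i) in full, replacing the appeal in \cite{GoNa} to
the curvature of Hermitian surfaces \cite{ag} by the classical remark, familiar
from twistor theory \cite{Penrose}, that the curvature vanishes on totally
geodesic null planes. For $\z=0$, restrictions of this kind on the kernel of the
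Weyl tensor are classical; see \cite[Chapter 16]{besse} and, for Lorentzian
vacuum metrics, \cite{Brans}. Step (ii) is also well known for $\z=0$, and the
usual argument adapts. It takes the place of the computation of the Laplacian of
the full Weyl tensor in \cite[Section 5]{GoNa}. Step (iii) is a standard device
in four dimensional Weyl geometry (compare \cite{Cal}).

The note is arranged as follows. Section 2 fixes conventions, Section 3 proves
(i), and Section 4 proves (ii) and (iii), which completes the proof of Theorem
\ref{Main1}. Section 5 is a supplement, not needed for that theorem. There we
deduce Theorem \ref{Main2} and remove the compactness hypothesis from both
results.

\section{Conformal $C$-spaces and the self-dual Weyl tensor}
All data are smooth and manifolds have no boundary. The metric is used to
identify vectors with $1$-forms. We write $\nabla$ for the Levi-Civita
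connection and define the curvature by
$(\nabla_a\nabla_b-\nabla_b\nabla_a)\xi_c=R_{abcd}\xi^d$. In dimension $4$, with
$s$ the scalar curvature and $h=\frac12(Ric-\frac{s}{6}g)$, the Weyl and Cotton
tensors are given by
\begin{gather}
R_{abcd}=W_{abcd}+h_{ac}g_{bd}+h_{bd}g_{ac}-h_{ad}g_{bc}-h_{bc}g_{ad},
\label{dec}\\
C_{bcd}=\nabla_ch_{db}-\nabla_dh_{cb}.\notag
\end{gather}
The second Bianchi identity gives $\nabla^aW_{abcd}=C_{bcd}$ and
$\nabla^bh_{bd}=\nabla_d\operatorname{tr}h$. For $\hat g=e^{2u}g$ one has
\begin{equation}\label{conf}
\hat h=h-\nabla du+du\otimes du-\tfrac12|du|^2g,\qquad
\hat C=C+\iota_{du}W .
\end{equation}

\begin{defi}
A conformal $C$-space $(M^4,g,\z)$ is a Riemannian $4$-manifold together with a
$1$-form $\z$ satisfying \eqref{pc}, that is
\begin{equation}\label{Csp}
\nabla^aW_{abcd}=-\z^aW_{abcd}.
\end{equation}
\end{defi}

By \eqref{conf} and the Poincar\'e lemma, such a space is locally conformally
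Cotton as soon as $d\z=0$.

We let $W$ act on $2$-forms by $(W\alpha)_{ab}=\frac12W_{abcd}\alpha^{cd}$. When
$M$ is oriented we have $\Lambda^2=\Lambda^{+}\oplus\Lambda^{-}$ and
$W=W^{+}+W^{-}$, where $W^{\pm}$ is a symmetric trace-free endomorphism of
$\Lambda^{\pm}$. Reversing the orientation exchanges the two halves. Since
$\Lambda^{+}$ is parallel, we may project \eqref{Csp} onto it in the indices
$c,d$ to obtain
\begin{equation}\label{Csp+}
\nabla^aW^{+}_{abcd}=-\z^aW^{+}_{abcd}.
\end{equation}

The following integrability condition is known \cite{Listing,GoNa}.

\begin{lema}\label{l1}
On a conformal $C$-space $W(d\z)=0$. In particular $W^{+}(d\z)^{+}=0$ if $M$ is
oriented.
\end{lema}
\begin{proof}
For any metric the Ricci identity gives
$$\nabla^b\nabla_ch_{db}=\nabla_c\nabla_d\operatorname{tr}h
+Ric_{ce}\,h^{e}{}_{d}-R_{cbde}h^{be}.$$
The right hand side is symmetric in $c,d$, so $\nabla^bC_{bcd}=0$. Using
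\eqref{Csp} twice,
$$0=\nabla^b(\z^aW_{abcd})=(\nabla^b\z^a)W_{abcd}-\z^a\z^bW_{abcd}.$$
As $W_{abcd}$ is skew in $a,b$, this says that $W(d\z)=0$.
\end{proof}

\section{A local vanishing result}
Step (i) is obtained by taking $\omega=(d\z)^{+}$ in the next statement.

\begin{pro}\label{kernel}
Let $(M^4,g,\z)$ be an oriented conformal $C$-space and let $\omega$ be a
self-dual $2$-form with $W^{+}\omega=0$. Then $\omega$ vanishes wherever
$W^{+}\neq0$.
\end{pro}
\begin{proof}
Suppose not, and work near a point where both $\omega$ and $W^{+}$ are non-zero.
After multiplying $\omega$ by a function we have
$\omega=e_1\wedge e_2+e_3\wedge e_4$ in some oriented orthonormal frame. Extend
all tensors, including the inner products, complex linearly and put
$$Z_1=e_1-ie_2,\qquad Z_2=e_3-ie_4,\qquad N=\operatorname{span}\{Z_1,Z_2\},
\qquad \phi=Z_1\wedge Z_2 .$$
Then $N^{\perp}=N$, $N\cap\bar N=0$ and $\omega(Z,\cdot)=ig(Z,\cdot)$ for $Z$ in
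$N$. The real and imaginary parts of $\phi$ are orthogonal, have equal length
and span the orthogonal complement of $\omega$ in $\Lambda^{+}$. Since $W^{+}$
is symmetric, trace-free and annihilates $\omega$, it follows that
\begin{equation}\label{form}
W^{+}=\mu\,\phi\otimes\phi+\bar\mu\,\bar\phi\otimes\bar\phi
\end{equation}
for a nowhere vanishing complex function $\mu$.

Take the divergence of $W^{+}_{abcd}\omega^{cd}=0$. The term in which $W^{+}$ is
differentiated vanishes by \eqref{Csp+}, leaving
$W^{+}_{abcd}\nabla^a\omega^{cd}=0$. By \eqref{form} this reads
$$\mu\,\iota_q\phi+\bar\mu\,\iota_{\bar q}\bar\phi=0,\qquad\text{where}\quad
q(X)=(\nabla_X\omega)(Z_1,Z_2).$$
Now $\iota_q\phi=q(Z_1)Z_2-q(Z_2)Z_1$ lies in $N$ and its conjugate lies in
$\bar N$. Both must therefore vanish, so $q=0$ on $N$. On the other hand $g$ and
$\omega$ restrict to zero on $N$. Hence $g(\nabla_XZ_j,Z_k)$ is skew in $j,k$
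and
$$q(X)=-\omega(\nabla_XZ_1,Z_2)-\omega(Z_1,\nabla_XZ_2)
=2i\,g(\nabla_XZ_1,Z_2).$$
Thus $\nabla_XZ_j$ lies in $N^{\perp}=N$ for all $X$ in $N$.

The sections of $N$ are consequently closed under $\nabla$, and so under the Lie
bracket as well. It follows that
$[\nabla_{Z_1},\nabla_{Z_2}]Z_1-\nabla_{[Z_1,Z_2]}Z_1$ lies in $N$ and is
orthogonal to $Z_2$. Because $g$ vanishes on $N$, equations \eqref{dec} and
\eqref{form} now give
$$0=R(Z_1,Z_2,Z_1,Z_2)=\langle W^{+}\phi,\phi\rangle
=\bar\mu\,\langle\phi,\bar\phi\rangle^2 .$$
This contradicts $\mu\neq0$.
\end{proof}

\section{Unique continuation of the self-dual Weyl tensor}
We use Aronszajn's theorem in its form for systems with scalar principal part.

\begin{teo}[\cite{aro}, see also \cite{kaz}]\label{aron}
Let $v$ be a smooth section of a Euclidean vector bundle with metric connection
over a connected Riemannian manifold. Suppose that
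$|\nabla^{*}\nabla v|\le c\,(|v|+|\nabla v|)$ for some continuous function $c$.
If $v$ vanishes on a non-empty open set then $v\equiv0$.
\end{teo}

\begin{pro}\label{unq}
Let $(M^4,g,\z)$ be a connected oriented conformal $C$-space with
$W^{+}\not\equiv0$. Then the set where $W^{+}\neq0$ is dense, and $(d\z)^{+}=0$
on all of $M$.
\end{pro}
\begin{proof}
Regard $W^{+}$ as a self-dual $2$-form with values in $\Lambda^{+}$. Let $d$ be
the exterior covariant derivative and $\delta=-{\star}\,d\,{\star}$ its formal
adjoint. Equation \eqref{Csp+} says that $\delta W^{+}=\iota_{\z}W^{+}$, and
self-duality then gives $dW^{+}=\star\,\iota_{\z}W^{+}$. Therefore
$$(d\delta+\delta d)W^{+}=d(\iota_{\z}W^{+})+\delta(\star\,\iota_{\z}W^{+})$$
is linear in $W^{+}$ and $\nabla W^{+}$, with smooth coefficients. By the
Weitzenb\"ock formula, $d\delta+\delta d$ differs from $\nabla^{*}\nabla$ by an
operator of order zero. So Theorem \ref{aron} applies to $W^{+}$ and yields the
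density. On this dense set $(d\z)^{+}=0$ by Lemma \ref{l1} and Proposition
\ref{kernel}, and the second claim follows by continuity.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Main1}]
We may assume that $M$ is connected. If $W\equiv0$ then $C=0$, so $g$ is itself
Cotton. Otherwise we show that $d\z=0$. Passing to a double cover if necessary,
we may assume that $M$ is orientable, and we choose the orientation so that
$W^{+}\not\equiv0$. By Proposition \ref{unq} the form $d\z$ is anti-self-dual,
whence
$$\int_M|d\z|^2\,\mathrm{vol}_g=-\int_Md\z\wedge d\z
=-\int_Md(\z\wedge d\z)=0 .$$
Thus $d\z=0$, and $g$ is locally conformally Cotton by \eqref{conf}.
\end{proof}

\section{Bach flat metrics and the non-compact case}
This section recovers Theorem \ref{Main2} and the local statement
\cite[Theorem 4.2]{GoNa}. The arguments are condensed forms of those in
\cite{GoNa}. Recall that the Bach tensor
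$B_{ac}=(\nabla^b\nabla^d+h^{bd})W_{abcd}$ of an oriented Riemannian
$4$-manifold can be computed from either half of $W$ (see \cite{der,DT}):
\begin{equation}\label{bach}
B_{ac}=2(\nabla^b\nabla^d+h^{bd})W^{\pm}_{abcd}.
\end{equation}
We write $F=d\z$, so that $F_{ab}=\nabla_a\z_b-\nabla_b\z_a$.

\begin{pro}\label{EW}
Let $(M^4,g,\z)$ be a connected oriented conformal $C$-space with
$W^{+}\not\equiv0$ and $B=0$. Then the Einstein-Weyl equation
\begin{equation}\label{ew}
h_{ab}-\nabla_a\z_b+\z_a\z_b=fg_{ab}-\tfrac12F_{ab}
\end{equation}
holds for some function $f$.
\end{pro}
\begin{proof}
We must show that the symmetric trace-free part $S$ of the left hand side is
zero. Using \eqref{Csp+} twice in \eqref{bach} gives
$B_{ac}=2W^{+}_{abcd}(h^{bd}-\nabla^b\z^d+\z^b\z^d)$. Symmetrising in $a,c$ we
get $W^{+}_{abcd}S^{bd}=0$.

At a given point write $W^{+}=\frac12\sum_j\lambda_j\,\omega_j\otimes\omega_j$,
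where the $\omega_j$ are the K\"ahler forms of three anticommuting orthogonal
complex structures $J_j$ and $\sum_j\lambda_j=0$. The equation becomes
$\frac12\sum_j\lambda_jJ_jSJ_j^{-1}=0$. The symmetric trace-free endomorphisms
are spanned by the products $J_kK$ with $K$ in $\Lambda^{-}$, and such $K$
commute with every $J_j$. Hence $\frac12\sum_j\lambda_jJ_j(\cdot)J_j^{-1}$ acts
on $J_kK$ by $\frac12(\lambda_k-\sum_{j\neq k}\lambda_j)=\lambda_k$. So $S=0$
wherever $\det W^{+}\neq0$.

It remains to see that such points are dense. If not, Proposition \ref{unq}
provides a non-empty open set on which $\det W^{+}=0$ and $W^{+}\neq0$. Being
symmetric and trace-free, $W^{+}$ has rank $2$ there. Its kernel is then a
smooth line bundle, and a local section contradicts Proposition \ref{kernel}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Main2}]
Assume that $M$ is connected. If $W\equiv0$ then $g$ is locally conformally
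flat. Otherwise we arrange as before that $M$ is oriented with
$W^{+}\not\equiv0$. By Theorem \ref{Main1} we have $\z=du$ locally. Equations
\eqref{conf} and \eqref{ew} show that the Ricci tensor of $e^{2u}g$ is pure
trace, so this metric is Einstein by Schur's lemma.
\end{proof}

Compactness has been used only in Stokes' theorem. The following argument
replaces that step. Its half-flat case is closely related to Calderbank's
theorem \cite{Cal} that a self-dual Einstein-Weyl $4$-manifold has self-dual
Faraday form.

\begin{teo}
Theorems \ref{Main1} and \ref{Main2} hold without the compactness hypothesis.
\end{teo}
\begin{proof}
It suffices to show that $F=0$ when $M$ is connected and oriented with
$W^{+}\not\equiv0$. Proposition \ref{unq} gives $F^{+}=0$. If also
$W^{-}\not\equiv0$, reversing the orientation gives $F^{-}=0$. So let
$W^{-}\equiv0$. Then $B=0$ by \eqref{bach}, and \eqref{ew} holds.

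Write $\sim$ for equality up to terms of the form
$\alpha_cg_{db}-\alpha_dg_{cb}$. Differentiating \eqref{ew} and using $dF=0$ we
find
$$C_{bcd}\sim-\z^aR_{abcd}+\tfrac12\nabla_bF_{cd}-\z_bF_{cd}
+\z_c\nabla_d\z_b-\z_d\nabla_c\z_b .$$
Substituting \eqref{dec} and then \eqref{ew} once more,
\begin{align*}
0=C_{bcd}+\z^aW_{abcd}&\sim\tfrac12\nabla_bF_{cd}-\z_bF_{cd}
+\z_c(\nabla_d\z_b-h_{db})-\z_d(\nabla_c\z_b-h_{cb})\\
&\sim\tfrac12\nabla_bF_{cd}-\z_bF_{cd}+\tfrac12(\z_cF_{db}-\z_dF_{cb}).
\end{align*}
Hence there is a $1$-form $\gamma$ such that, for all $X$,
$$\nabla_XF-2\z(X)F-(\z\wedge\iota_XF-X\wedge\iota_{\z}F)=\gamma\wedge X .$$
Up to sign, the bracket is the action on $F$ of the infinitesimal rotation
$\z\wedge X$, so it is anti-self-dual and orthogonal to $F$. Thus
$\gamma\wedge X$ is anti-self-dual as well as decomposable, which forces it to
vanish. Taking the inner product with $F$ gives $d|F|^2=4|F|^2\z$. On the open
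set where $F\neq0$ we therefore have $\z=\frac14d\log|F|^2$, and so $F=d\z=0$.
That set must be empty.
\end{proof}

\end{document}
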